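\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bg}{\bar{g}}
\newcommand{\bH}{\bar{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Volume constrained rigidity via the action]
{Volume constrained scalar curvature rigidity via the Einstein--Hilbert action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miao and Tam's scalar curvature rigidity theorem
under a volume constraint. It uses the Einstein--Hilbert action, and
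requires the variations of curvature to first order only.
\end{abstract}

\maketitle

\section{Introduction}

Min-Oo \cite{MinOo} conjectured that a metric on the hemisphere
$\mathbb{S}^n_+$ with scalar curvature at least $n(n-1)$ is round if its
boundary is a totally geodesic unit sphere. Brendle, Marques and Neves
disproved this, starting from the following perturbation result. We write
$R(g)$, $H(g)$ and $V(g)$ for the scalar curvature, the outward mean
curvature of the boundary and the volume of a metric $g$.

\begin{thm}[Brendle, Marques and Neves \cite{BMN}]
For $n\ge3$, every $C^\infty$ neighborhood of the round metric $\bg$ on
$\mathbb{S}^n_+$ contains a non-round metric $g$ which has
$R(g)\ge n(n-1)$, $H(g)\ge0$ and the same boundary metric as $\bg$.
\end{thm}

Miao and Tam showed that such a perturbation must lose volume.

\begin{thm}[Miao and Tam \cite{MT}]\label{thm-hemisphere}
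Let $g$ be a metric on $\mathbb{S}^n_+$ with $R(g)\ge n(n-1)$, $H(g)\ge0$,
$V(g)\ge V(\bg)$ and the same boundary metric as $\bg$. If $g$ is close
enough to $\bg$ in $C^2$, then $\varphi^*g=\bg$ for a diffeomorphism
$\varphi$ fixing the boundary pointwise.
\end{thm}

They deduced this from their main theorem, which we reprove here.

\begin{thm}[Miao and Tam \cite{MT}]\label{thm-main}
Let $(\Omega^n,\bg)$ be compact, with sectional curvature $1$ and smooth
boundary $\Sigma$. Denote by $\gamma$, $\II$ and $\bH$ the induced metric,
second fundamental form and mean curvature of $\Sigma$, and by $\mu$ the
first nonzero Neumann eigenvalue of $(\Omega,\bg)$. Assume that
\begin{equation}\label{eq-background}
\II+\bH\gamma\ge0,\qquad \mu>n-\frac{2}{n+1}.
\end{equation}
Let $g$ be a metric on $\Omega$ such that
\begin{equation}\label{eq-hyp}
R(g)\ge n(n-1),\quad H(g)\ge\bH,\quad g|_{T\Sigma}=\gamma,\quad
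V(g)\ge V(\bg).
\end{equation}
If $\|g-\bg\|_{C^2}$ is small enough, then $\varphi^*g=\bg$ for a
diffeomorphism $\varphi$ of $\Omega$ with $\varphi|_\Sigma=\mathrm{id}$.
\end{thm}

The proof in \cite{MT} follows the method by which Brendle and Marques
\cite{BM} proved local rigidity of small geodesic balls in $\mathbb{S}^n$.
One expands $R(\bg+h)$ and $H(\bg+h)$ to second order in $h$, integrates,
and matches the many boundary terms coming from the two expansions. The
later results of Cox, Miao and Tam \cite{CMT}, of Yuan \cite{Yuan} and of
Gong and Wei \cite{GW} also use these expansions.

We avoid both expansions. The three inequalities in \eqref{eq-hyp} say
that $g$ does not decrease any of the three terms of
\begin{equation}\label{eq-action}
\A(g)=\int_\Omega[R(g)-n(n-1)]\,dv_g+2\int_\Sigma H(g)\,d\sigma
+2(n-1)V(g).
\end{equation}
This is the Einstein--Hilbert action with a cosmological constant and the
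boundary term of York \cite{York} and Gibbons and Hawking \cite{GH}. When
the boundary metric is fixed, its first variation \emph{at every metric}
is an interior integral, namely the pairing with
\[
-E(g),\quad\text{where}\quad
E(g)=\Ric(g)-(n-1)g-\tfrac12[R(g)-n(n-1)]\,g .
\]
Since $E(\bg)=0$, integrating along the segment from $\bg$ to $g$
expresses $\A(g)-\A(\bg)$, up to a cubic error, through the linearization
of $E$. One integration by parts over $\Omega$ then produces the quadratic
form of \cite{MT}.

Finding the Hessian of the action by linearizing $E$ is classical; see
\cite[Chapter 4]{Besse}, and \cite{Araujo,Anderson} for the action on
manifolds with boundary. For spherical caps, Gong and Wei
\cite[\S3.2]{GW} compare the quadratic form of \cite{BM} with the Hessian
of a weighted functional, and find correction terms like those in
\eqref{eq-identity} below; they take the formula for that form from
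\cite{BM}. The divergence-free gauge and the final use of $\mu$ are due to
\cite{BM} and \cite{MT} respectively. Our contribution is the short route
between these two steps. Apart from textbook facts, the only result we
quote in the proof is the slice theorem, which \cite{MT} quotes as well.

Section \ref{sec-formulas} derives the formulas for $\A$, and Section
\ref{sec-rigidity} proves Theorems \ref{thm-main} and
\ref{thm-hemisphere}.

\section{Basic formulas for the action}\label{sec-formulas}

Let $\Omega$ be compact and connected, of dimension $n\ge2$, and fix $p>n$.
The metric $\bg$ is smooth. Other metrics and tensors need only be
$W^{2,p}$, hence $C^1$ up to $\Sigma$, which suffices for every
integration by parts below. Throughout, $h$ is a symmetric $2$-tensor with
$h|_{T\Sigma}=0$.

We first work at an arbitrary metric $g$. A prime denotes the derivative
at $s=0$ along $g+sh$. Let $\nu$ be the outward unit normal,
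$\{e_\alpha\}$ a local orthonormal frame of $\Sigma$,
$\II(v,w)=\la\nabla_v\nu,w\ra$ and $H=\tr\II$. We identify vectors with
$1$-forms, and put $u=\tr h$. Along $\Sigma$ we have $h(\nu,\nu)=u$, so
\begin{equation}\label{eq-h}
h=u\,\nu\otimes\nu+\nu\otimes X+X\otimes\nu
\end{equation}
for a vector field $X$ tangent to $\Sigma$. We use the standard formulas
$(dv)'=\frac12u\,dv$ and (see \cite[Theorem 1.174]{Besse})
\begin{align}
2\la(\nabla_vw)',z\ra&=(\nabla_vh)(w,z)+(\nabla_wh)(v,z)-(\nabla_zh)(v,w),
\label{eq-conn}\\
2\Ric'_{ij}&=\nabla^k\nabla_ih_{jk}+\nabla^k\nabla_jh_{ik}-\Delta h_{ij}
-\nabla_i\nabla_ju,\label{eq-Ric}\\
R'&=\dv(\dv h-du)-\la\Ric,h\ra.\label{eq-R}
\end{align}
The next lemma is also well known; we include its proof.

\begin{lma}\label{lma-first}
At any metric $g$,
\begin{align}
\sum_\alpha(\nabla_{e_\alpha}h)(e_\alpha,\cdot)
&=(\dv_\Sigma X+Hu)\,\nu+HX+\nabla_X\nu,\label{eq-tandiv}\\
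2H'&=(du-\dv h)(\nu)-\dv_\Sigma X,\label{eq-H}\\
\A'&=-\int_\Omega\la E(g),h\ra\,dv_g.\label{eq-first}
\end{align}
\end{lma}

\begin{proof}
Differentiate \eqref{eq-h} along $\Sigma$. Its three terms contribute
$Hu\,\nu$, $HX$ and $(\dv_\Sigma X)\nu+\nabla_X\nu$ to the left side of
\eqref{eq-tandiv}, which proves that formula.

Next, $H=-\sum_\alpha\omega(\nabla_{e_\alpha}e_\alpha)$, where $\omega$ is
the unit conormal. The frame $\{e_\alpha\}$ stays orthonormal as the
metric varies, and $\omega$ is only rescaled, with
$\omega'=\frac12u\,\omega$. By \eqref{eq-conn},
\[
2H'=Hu+\sum_\alpha\big[(\nabla_\nu h)(e_\alpha,e_\alpha)
-(\nabla_{e_\alpha}h)(e_\alpha,\nu)\big]
-\sum_\alpha(\nabla_{e_\alpha}h)(e_\alpha,\nu).
\]
The first sum is $(du-\dv h)(\nu)$, and the second is $\dv_\Sigma X+Hu$ by
\eqref{eq-tandiv}. This gives \eqref{eq-H}.

Finally, differentiate \eqref{eq-action}. By \eqref{eq-H} and the
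divergence theorem, the integral of the first term of \eqref{eq-R} cancels
$2\int_\Sigma H'$. What remains is \eqref{eq-first}.
\end{proof}

From now on $\bg$ has sectional curvature $1$. All operations, including
primes, refer to $\bg$, as do integrals written without a measure. Define
\begin{equation}\label{eq-Q}
\begin{split}
Q(h)={}&\int_\Omega\big[|\nabla h|^2+|\nabla u|^2+2|h|^2-(n+1)u^2\big]
+\int_\Sigma B,\\
B={}&\bH u^2+2(\II+\bH\gamma)(X,X).
\end{split}
\end{equation}

\begin{prop}\label{prop-identity}
If $\dv h=0$, then
\begin{equation}\label{eq-identity}
Q(h)=2\int_\Omega\la E',h\ra+2\int_\Omega uR'+4\int_\Sigma uH'.
\end{equation}
\end{prop}

\begin{proof}
Commuting derivatives gives $\nabla^k\nabla_ih_{jk}=nh_{ij}-u\bg_{ij}$.
Hence \eqref{eq-Ric} and \eqref{eq-R} yield
\[
2E'=2h-2u\bg-\Delta h-\nabla^2u-R'\bg,\qquad R'=-\Delta u-(n-1)u,
\]
and therefore
\[
2\la E',h\ra+2uR'=2|h|^2-(n+1)u^2-\la\Delta h+\nabla^2u,h\ra-u\Delta u .
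\]
Integrating by parts, with $\dv h=0$, we obtain the interior integral in
\eqref{eq-Q} minus
\begin{equation}\label{eq-bdry}
\int_\Sigma\big[\la\nabla_\nu h,h\ra+h(\nu,\nabla u)+u\,\partial_\nu u\big].
\end{equation}
Since $\dv h=0$, the $1$-form $(\nabla_\nu h)(\nu,\cdot)$ is the negative
of \eqref{eq-tandiv}. So \eqref{eq-h} gives
\begin{align*}
\la\nabla_\nu h,h\ra&=(\nabla_\nu h)(\nu,u\nu+2X)=-u\dv_\Sigma X-B,\\
h(\nu,\nabla u)&=u\,\partial_\nu u+X(u).
\end{align*}
As $\int_\Sigma X(u)=-\int_\Sigma u\dv_\Sigma X$, the integral
\eqref{eq-bdry} equals
\[
\int_\Sigma\big[2u(\partial_\nu u-\dv_\Sigma X)-B\big]
=\int_\Sigma(4uH'-B)
\]
by \eqref{eq-H}. This proves \eqref{eq-identity}.
\end{proof}

We now replace each term on the right of \eqref{eq-identity} by its
nonlinear counterpart. Write $\|\cdot\|$ for the $W^{1,2}(\Omega)$ norm.
The constants $C$, and those implicit in $O(\cdot)$, depend only on
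$(\Omega,\bg)$ and $p$.

\begin{thm}\label{thm-formula}
Let $g=\bg+h$ with $h|_{T\Sigma}=0$ and $\dv h=0$. If
$\ep=\|h\|_{W^{2,p}}$ is small, then
\begin{equation}\label{eq-formula}
\begin{split}
Q(h)+4[\A(g)-\A(\bg)]={}&2\int_\Omega u\,[R(g)-n(n-1)]\,dv_g\\
&+4\int_\Sigma u\,[H(g)-\bH]+O(\ep\|h\|^2).
\end{split}
\end{equation}
\end{thm}

\begin{proof}
Only the shape of the curvature operators matters here. The connections of
$g$ and $\bg$ differ by a contraction of $g^{-1}$ with $\nabla h$. Thus
$E(g)$ and $R(g)-n(n-1)$ have the form
\[
a(h)*\nabla^2h+b(h)*\nabla h*\nabla h+c(h),
\]
and $H(g)-\bH$ has the form $a(h)*\nabla h+c(h)$. In each case $*$ is a
contraction, the coefficients depend smoothly on the point and on the
value of $h$, and $c(0)=0$. Let $g_s=\bg+sh$ for $0\le s\le1$, and
$\rho=|h||\nabla^2h|+|\nabla h|^2+|h|^2$. Passing from $g_s$ to $\bg$
changes inner products and volume forms by $O(|h|)$, so
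\begin{align*}
\la E(g_s),h\ra_{g_s}\,dv_{g_s}&=\big[s\la E',h\ra+O(|h|\rho)\big]\,dv_{\bg},\\
u\,[R(g)-n(n-1)]\,dv_g&=\big[uR'+O(|h|\rho)\big]\,dv_{\bg},\\
u\,[H(g)-\bH]&=uH'+O(|h|^2|\nabla h|+|h|^3).
\end{align*}
Each error has integral $O(\ep\|h\|^2)$. This follows from
$\|h\|_{C^1}\le C\ep$, the trace inequality
$\int_\Sigma|h|^2\le C\|h\|^2$, and the H\"older and Sobolev inequalities
\[
\int_\Omega|h|^2|\nabla^2h|
\le\|\nabla^2h\|_{L^p}\|h\|^2_{L^{2p/(p-1)}}\le C\ep\|h\|^2 .
\]
In particular, applying \eqref{eq-first} at each $g_s$,
\begin{align*}
\A(g)-\A(\bg)&=-\int_0^1\!\!\int_\Omega\la E(g_s),h\ra_{g_s}\,dv_{g_s}\,ds\\
&=-\frac12\int_\Omega\la E',h\ra+O(\ep\|h\|^2).
\end{align*}
Substituting these three approximations in \eqref{eq-identity} gives
\eqref{eq-formula}.
\end{proof}

\section{Rigidity under the volume constraint}\label{sec-rigidity}

We use the following version of Ebin's slice theorem \cite{Ebin}. It holds
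on any compact Riemannian manifold with boundary, with no curvature
assumption.

\begin{prop}[Brendle and Marques {\cite[Proposition 11]{BM}}]\label{prop-slice}
Let $p>n$. If $\|g-\bg\|_{W^{2,p}}$ is small enough, there is a $W^{3,p}$
diffeomorphism $\varphi$ of $\Omega$ with $\varphi|_\Sigma=\mathrm{id}$
such that $h=\varphi^*g-\bg$ satisfies $\dv_{\bg}h=0$ and
$\|h\|_{W^{2,p}}\le C\|g-\bg\|_{W^{2,p}}$.
\end{prop}

Since the $C^2$ norm controls the $W^{2,p}$ norm, Theorem \ref{thm-main}
is contained in the next statement.

\begin{thm}\label{thm-rigidity}
Let $(\Omega,\bg)$ be compact, with sectional curvature $1$, and satisfy
\eqref{eq-background}. Let $p>n$. If $g$ satisfies \eqref{eq-hyp} and
$\|g-\bg\|_{W^{2,p}}$ is small enough, then $\varphi^*g=\bg$ for a
diffeomorphism $\varphi$ of $\Omega$ with $\varphi|_\Sigma=\mathrm{id}$.
\end{thm}

\begin{proof}
The conditions \eqref{eq-hyp} are preserved by the diffeomorphism of
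Proposition \ref{prop-slice}. So we may assume that $g=\bg+h$ with
$\dv h=0$, $h|_{T\Sigma}=0$, and $\ep=\|h\|_{W^{2,p}}$ so small that
$|u|\le1$. We must show that $h=0$.

By \eqref{eq-hyp}, the difference $D=\A(g)-\A(\bg)$ is a sum of three
nonnegative terms:
\[
D=\int_\Omega[R(g)-n(n-1)]\,dv_g+2\int_\Sigma[H(g)-\bH]
+2(n-1)[V(g)-V(\bg)].
\]
The two integrands are nonnegative as well. Hence the two integral terms
on the right of \eqref{eq-formula} add up to at most $2D$, and
\begin{equation}\label{eq-upper}
Q(h)+2D\le C\ep\|h\|^2 .
\end{equation}

To bound $Q$ from below, note that $n\bH=\tr(\II+\bH\gamma)\ge0$, so
$B\ge0$. Write $h=h_0+\frac un\bg$ with $\tr h_0=0$, and let
$\mu_0=n-\frac2{n+1}$. Then \eqref{eq-Q} gives
\[
Q(h)\ge\|h_0\|^2+\frac{n+1}{n}\int_\Omega\big(|\nabla u|^2-\mu_0u^2\big).
\]
Let $\theta=(\mu-\mu_0)/(\mu+1)$, so that $0<\theta<1$ and
$(1-\theta)\mu-\mu_0=\theta$. Apply the Poincar\'e inequality
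\[
\int_\Omega|\nabla u|^2\ge\mu\int_\Omega u^2
-\frac{\mu}{V(\bg)}\Big(\int_\Omega u\Big)^2
\]
to the portion $(1-\theta)\int_\Omega|\nabla u|^2$ of the gradient term.
Since $\|h\|^2=\|h_0\|^2+\frac1n\|u\|^2$, we get
\begin{equation}\label{eq-lower}
Q(h)\ge\theta\|h\|^2-C\Big(\int_\Omega u\Big)^2 .
\end{equation}

Finally, $\int_\Omega u=2[V(g)-V(\bg)]+O(\|h\|^2)$, so
$|\int_\Omega u|\le D+C\|h\|^2$. We also have $|\int_\Omega u|\le C\ep$.
Multiplying these two bounds and using \eqref{eq-upper} and
\eqref{eq-lower}, we find
\[
\theta\|h\|^2+2D\le C\ep\,(\|h\|^2+D).
\]
As $D\ge0$, this forces $h=0$ once $C\ep<\theta$.
\end{proof}

\begin{rem}
The map $\varphi$ is a $C^2$ isometry, so it is smooth when $g$ is. If
$\Sigma$ is empty, the boundary terms are absent and one uses the slice
theorem for closed manifolds. Connectedness of $\Omega$ is no restriction:
some component has $g$-volume at least its $\bg$-volume, the theorem
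applies there and makes the two volumes equal, and one continues with the
remaining components.
\end{rem}

The hemisphere has $\II=0$ and $\mu=n$ (see \cite[Chapter II]{Chavel}). It
therefore satisfies \eqref{eq-background}, and Theorem
\ref{thm-hemisphere} follows.

\begin{thebibliography}{99}

\bibitem{Anderson} M. T. Anderson,
\emph{On boundary value problems for Einstein metrics},
Geom. Topol. \textbf{12} (2008), 2009--2045.

\bibitem{Araujo} H. Ara\'ujo,
\emph{Critical points of the total scalar curvature plus total mean
curvature functional}, Indiana Univ. Math. J. \textbf{52} (2003), 85--107.

\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BM} S. Brendle and F. C. Marques,
\emph{Scalar curvature rigidity of geodesic balls in $S^n$},
J. Differential Geom. \textbf{88} (2011), 379--394.

\bibitem{BMN} S. Brendle, F. C. Marques and A. Neves,
\emph{Deformations of the hemisphere that increase scalar curvature},
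Invent. Math. \textbf{185} (2011), 175--197.

\bibitem{Chavel} I. Chavel, \emph{Eigenvalues in Riemannian geometry},
Academic Press, 1984.

\bibitem{CMT} G. Cox, P. Miao and L.-F. Tam,
\emph{Remarks on a scalar curvature rigidity theorem of Brendle and
Marques}, arXiv:1109.3942.

\bibitem{Ebin} D. G. Ebin, \emph{The manifold of Riemannian metrics},
Proc. Sympos. Pure Math. \textbf{15}, Amer. Math. Soc., 1970, 11--40.

\bibitem{GH} G. W. Gibbons and S. W. Hawking,
\emph{Action integrals and partition functions in quantum gravity},
Phys. Rev. D \textbf{15} (1977), 2752--2756.

\bibitem{GW} L. Gong and J. Wei,
\emph{Sharp local scalar-curvature rigidity of spherical caps},
arXiv:2610.29579.

\bibitem{MT} P. Miao and L.-F. Tam,
\emph{Scalar curvature rigidity with a volume constraint},
Comm. Anal. Geom. \textbf{20} (2012), 1--30.

\bibitem{MinOo} M. Min-Oo,
\emph{Scalar curvature rigidity of certain symmetric spaces},
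CRM Proc. Lecture Notes \textbf{15}, Amer. Math. Soc., 1998, 127--136.

\bibitem{York} J. W. York,
\emph{Role of conformal three-geometry in the dynamics of gravitation},
Phys. Rev. Lett. \textbf{28} (1972), 1082--1085.

\bibitem{Yuan} W. Yuan,
\emph{Volume comparison with respect to scalar curvature},
arXiv:1609.08849.

\end{thebibliography}

\end{document}
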